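\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\renewcommand{\P}[1]{\operatorname{P}\left\{#1\right\}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Convex Blind Deconvolution without a Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two signals of length $L$ are to be recovered from their circular convolution. One lies in a fixed subspace of dimension $K$, the other in a Gaussian random subspace of dimension $N$. Ahmed, Recht, and Romberg proved that nuclear norm minimization separates them once $L\gtrsim(\mu_{\max}^2K+\mu_h^2N)\log^3L$, where $\mu_{\max}$ and $\mu_h$ measure coherence in the frequency domain.

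We give a short proof of this theorem. The size of a descent direction is measured in a weighted $\ell_1$ norm over the frequencies. In this norm, a single application of symmetrization and contraction shows that no descent direction is invisible to the observations. The argument needs no dual certificate, no partition of the measurements, and no matrix Bernstein inequality.

The proof also gives a stronger statement: $L\gtrsim\mu_{\max}^2K\log L+\mu_h^2N$ suffices, and the signals in the fixed subspace need not be time-limited.
\end{abstract}

\section{Introduction}

In blind deconvolution, we are given the circular convolution $y=w*x$ of two signals in $\R^L$ and are asked for both factors. Ahmed, Recht, and Romberg \cite{ARR} studied this problem under the subspace model
\[
w=Bh,\quad h\in\R^K,\qquad\qquad x=Cm,\quad m\in\R^N,
\]
where $B$ and $C$ are known real matrices. Their main theorem says that when $C$ is random and $B$ is incoherent, a convex program finds $h$ and $m$ up to scale, even if $K$ and $N$ are within logarithmic factors of $L$. The purpose of this paper is to give a simple and direct proof.

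\subsection{Notations}

We write $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$ for the operator, Frobenius, and nuclear norms, and $\|\cdot\|_p$ for the $\ell_p$ norm of a vector. The conjugate transpose is $X^*$, and $\langle X,Y\rangle=\operatorname{trace}(X^*Y)$. Times and frequencies range over $\{0,\ldots,L-1\}$ and are read modulo $L$.

\subsection{Matrix observations}

Let $F(\ell,t)=L^{-1/2}e^{-2\pi \mathrm{j}\ell t/L}$ be the unitary Fourier matrix, and set $G=\sqrt L\,C$. Denote row $\ell$ of $FB$ by $b_\ell^*$ and row $\ell$ of $FG$ by $c_\ell^{T}$. By the convolution theorem, $\hat y=Fy$ has entries $\hat y(\ell)=(b_\ell^*h)(m^*c_\ell)$. The data are therefore linear in $X_0=hm^*$:
\[
\hat y=\cA(X_0),\qquad\text{where}\quad \cA:\R^{K\times N}\to\C^L,\quad \cA(X)_\ell=b_\ell^*Xc_\ell .
\]
Since $B$ and $G$ are real, $b_{-\ell}=\overline{b_\ell}$ and $c_{-\ell}=\overline{c_\ell}$.

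\subsection{Convex relaxation}

The program proposed in \cite{ARR} is
\begin{equation}
\label{eq:nuclear}
\min_{X\in\R^{K\times N}}\ \|X\|_*\quad\text{subject to}\quad \cA(X)=\hat y .
\end{equation}
If its only solution is $X_0$, then factoring that solution gives $h$ and $m$, and hence $w$ and $x$, up to a scalar multiple.

\subsection{Main results}
\label{sec:results}

We use the model of \cite{ARR}. The matrix $B$ is deterministic and has orthonormal columns, so
\begin{equation}
\label{eq:frame}
\sum_\ell b_\ell b_\ell^*=I .
\end{equation}
The vectors $h$ and $m$ are fixed and nonzero, and the coherence parameters are
\[
\mu_{\max}^2=\frac LK\max_\ell\|b_\ell\|_2^2,\qquad
\mu_h^2=\frac{L}{\|h\|_2^2}\max_\ell|b_\ell^*h|^2 .
\]
Both are at least $1$ by \eqref{eq:frame}.

The entries of $C$ are independent $\mathrm{Normal}(0,L^{-1})$ variables, so $G$ is a standard Gaussian $L\times N$ matrix. By orthogonality of the discrete sines and cosines, $c_0,\ldots,c_{\lfloor L/2\rfloor}$ are independent. If $\ell\equiv-\ell$, then $b_\ell$ is real and $c_\ell\sim\mathrm{Normal}(0,I)$. Otherwise, the real and imaginary parts of $c_\ell$ are independent $\mathrm{Normal}(0,I/2)$ vectors.

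\begin{thm}
\label{th:main}
In the model above, suppose that
\begin{equation}
\label{eq:Lbound}
\max\left(\mu_{\max}^2K\log(4L),\ \mu_h^2N\right)\ \le\ \frac{L}{10^4}.
\end{equation}
Then $X_0=hm^*$ is the unique solution of \eqref{eq:nuclear} with probability at least
\[
1-\exp\left(-\frac{L}{256\,\mu_{\max}^2K}\right).
\]
\end{thm}

We have not optimized the constants. The main theorem of \cite{ARR} is a special case.

\begin{cor}[Theorem 1 of \cite{ARR}]
\label{cor:ARR}
Let $\alpha\ge1$, $L\ge2$, and $C_\alpha=7\cdot10^4\,\alpha$. If
\[
\max\left(\mu_{\max}^2K,\ \mu_h^2N\right)\ \le\ \frac{L}{C_\alpha\log^3L},
\]
then $X_0$ is the unique solution of \eqref{eq:nuclear} with probability at least $1-L^{-\alpha}$.
\end{cor}

\begin{proof}
For $L\ge2$ we have $1\le\log(4L)\le7\log^3L$. So \eqref{eq:Lbound} holds, and $L/(\mu_{\max}^2K)\ge10^4\alpha\log(4L)\ge256\,\alpha\log L$.
\end{proof}

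The corrected statement in \cite{ARR} has failure probability $O(L^{-\alpha+1})$. It also assumes that $B$ vanishes outside its first $Q$ rows, where $Q$ divides $L$ and both $Q$ and $L/Q$ obey certain lower bounds. We do not need those assumptions.

The inequality behind Theorem~\ref{th:main} also gives a bound for noisy data.

\begin{thm}
\label{th:stability}
Assume \eqref{eq:Lbound}. With the probability given in Theorem~\ref{th:main}, the following holds for all $\delta\ge0$ and all $z$ with $\|z\|_2\le\delta$. If $\hat y=\cA(X_0)+z$, and $\tilde X\in\R^{K\times N}$ minimizes $\|X\|_*$ subject to $\|\cA(X)-\hat y\|_2\le\delta$, then
\[
\|\tilde X-X_0\|_*\ \le\ 32\,\mu_{\max}\sqrt K\,\delta .
\]
\end{thm}

This is a by-product, and it differs in form from the stability bound in \cite[Theorem 2]{ARR}, which involves $\sqrt{\min(K,N)}$ and the condition number of $\cA\cA^*$.

\subsection{Relationship to earlier proofs}

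The proof in \cite{ARR} builds an approximate dual certificate by Gross's golfing scheme \cite{Gross}. It splits the frequencies into blocks and controls four things: the norm of $\cA$, the conditioning of each block on a tangent space, the coherence of each iterate, and the operator norm of each correction. These estimates rest on a matrix Bernstein inequality in Orlicz norms and seven supporting lemmas. The extensions to demixing by Ling and Strohmer \cite{LS} and by Jung, Krahmer, and St\"oger \cite{JKS} follow the same plan, with a coherence parameter that depends on the partition. See \cite{survey} for a survey. Chen, Fan, Wang, and Yan \cite{CFWY} instead analyze a convex estimator through nonconvex gradient iterations, with a factor $\log^9L$ in the sample size.

The work closest to ours is that of Krahmer and St\"oger \cite{KS}. They study the descent cone directly, by Mendelson's small-ball method \cite{Mendelson}, and use the norm $\sum_\ell\|Z^*b_\ell\|_2$ as an auxiliary quantity. They normalize directions in the Frobenius norm, and show that $\|\cA(Z)\|_2/\|Z\|_F$ can be $O(\sqrt{L/(KN)})$ on the cone. Nearly tangent directions then need separate treatment. The resulting error bound does not vanish with the noise, so it does not give exact recovery. Kostin, Krahmer, and St\"oger \cite{KKS} cover all noise levels by bringing back the golfing certificate.

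Our observation is that no direction needs separate treatment if we normalize by
\[
\|Z\|_\rho=\sum_\ell\rho_\ell\|Z^*b_\ell\|_2
\]
for suitable weights $\rho_\ell$. The mean of $\sum_\ell\rho_\ell|\Re\cA(Z)_\ell|$ is comparable to $\|Z\|_\rho$ for every $Z$, however concentrated in frequency. On the descent cone, the same norm also controls the fluctuations.

\subsection{Other related work}

The individual devices in the proof are classical. Recovery proofs based on descent cones are developed in \cite{CRPW,Tropp}, the latter with symmetrization and contraction. Measuring lifted observations in $\ell_1$ goes back at least to PhaseLift \cite{CSV}. Our treatment of the component $Zm$ in \eqref{eq:split} adapts Talagrand's argument for embedding subspaces of $L_1$ \cite{Talagrand}, in the elementary form given by Cohen and Peng \cite{CP}. The series defining the weights is Rubio de Francia's iteration \cite{RdF}.

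Nonconvex methods for the same model are analyzed in \cite{LLSW,PE}. The recent guarantee of Pinilla and Egiazarian \cite{PE} also has a single logarithm, but it concerns a different optimization problem.

\section{Proof of main theorems}

We first place every competitor of $X_0$ in a cone, and then choose a norm in which $\cA$ is bounded below on that cone. The probabilistic work is in two lemmas, which are stated in Section~\ref{sec:key} and proved in Section~\ref{sec:proofkey}.

By rescaling, we may assume $\|h\|_2=\|m\|_2=1$. Throughout, we write
\[
\beta=\max_\ell\|b_\ell\|_2^2=\frac{\mu_{\max}^2K}{L}.
\]

\subsection{Theorem~\ref{th:main}: Sufficient condition for a unique minimizer}

\begin{prop}
\label{prop:cone}
If $\|X_0+Z\|_*\le\|X_0\|_*$, then $Z$ lies in the cone
\[
\cD=\left\{Z\in\R^{K\times N}:\ \|Z(I-mm^*)\|_*\le2\|Z^*h\|_2\right\}.
\]
In particular, $X_0$ is the unique solution of \eqref{eq:nuclear} if $\cD\cap\operatorname{Null}(\cA)=\{0\}$.
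\end{prop}

\begin{proof}
Let $W=(I-hh^*)Z(I-mm^*)$, with compact singular value decomposition $U\Sigma V^*$. Since $U^*h=0$ and $V^*m=0$, the matrix $hm^*+UV^*$ has operator norm $1$. Thus
\[
1\ \ge\ \|hm^*+Z\|_*\ \ge\ \langle hm^*+UV^*,\,hm^*+Z\rangle\ =\ 1+h^*Zm+\|W\|_* ,
\]
which gives $\|W\|_*\le|h^*Zm|\le\|Z^*h\|_2$. Finally, $Z(I-mm^*)=W+hh^*Z(I-mm^*)$, and the last term also has nuclear norm at most $\|Z^*h\|_2$.
\end{proof}

\subsection{Construction of the weights}

The weights are a smoothed envelope of the frequency response $|b_\ell^*h|$.

\begin{lem}[Weights]
\label{lm:weights}
There are deterministic positive numbers $\rho_\ell=\rho_{-\ell}$ such that, for every $\ell$,
\begin{gather}
\label{eq:rho1}
\rho_\ell\ \ge\ \max\left(|b_\ell^*h|,\ L^{-1/2}\right),\\
\label{eq:rho2}
\sum_k\rho_k^2\,|b_k^*b_\ell|^2\ \le\ 2\beta\rho_\ell^2,\\
\label{eq:rho3}
\sum_k\rho_k^2\le4,\qquad \max_k\rho_k^2\le\frac{4\mu_h^2}{L}.
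\end{gather}
\end{lem}

\begin{proof}
Let $a_\ell=|b_\ell^*h|^2+1/L$, so that $\|a\|_1=2$ and $\|a\|_\infty\le2\mu_h^2/L$. The matrix $H(\ell,k)=|b_k^*b_\ell|^2/(2\beta)$ is symmetric with nonnegative entries. By \eqref{eq:frame}, its row sums are $\|b_\ell\|_2^2/(2\beta)\le1/2$, so it has norm at most $1/2$ on both $\ell_1$ and $\ell_\infty$. Define
\[
s=a+Ha+H^2a+\cdots,\qquad \rho_\ell=\sqrt{s_\ell}.
\]
Since $s=a+Hs$, we have $s\ge a$ and $s\ge Hs$ entrywise, which give \eqref{eq:rho1} and \eqref{eq:rho2}. The bounds $\|s\|_1\le2\|a\|_1$ and $\|s\|_\infty\le2\|a\|_\infty$ give \eqref{eq:rho3}. Negating all indices preserves $a$ and $H$, and hence $s$.
\end{proof}

With these weights, $\|Z\|_\rho=\sum_\ell\rho_\ell\|Z^*b_\ell\|_2$ is a norm. By \eqref{eq:frame}, $Z^*h=\sum_\ell(b_\ell^*h)Z^*b_\ell$, so \eqref{eq:rho1} gives $\|Z^*h\|_2\le\|Z\|_\rho$. Consequently
\begin{equation}
\label{eq:conerho}
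\|Z(I-mm^*)\|_*\ \le\ 2\|Z\|_\rho\qquad\text{for all }Z\in\cD .
\end{equation}
In Section~\ref{sec:key} we show that, with probability at least $1-e^{-1/(256\beta)}$,
\begin{equation}
\label{eq:lower}
\|\cA(Z)\|_2\ \ge\ \tfrac1{16}\|Z\|_\rho\qquad\text{for all }Z\in\cD .
\end{equation}
Together with Proposition~\ref{prop:cone}, this proves Theorem~\ref{th:main}.\footnote{The conclusion is the same if \eqref{eq:nuclear} is solved over complex matrices. Let $X_0+Z$ be a complex solution. Since $F^*\cA$ maps real matrices to real vectors, $\Re Z$ and $\Im Z$ both lie in $\operatorname{Null}(\cA)$. Taking the real part does not increase the nuclear norm, so $\Re Z=0$. The proof of Proposition~\ref{prop:cone}, with the real part of the inner product, applies to $Z=\mathrm{j}\Im Z$ and gives $\Im Z\in\cD$. Hence $\Im Z=0$.}

\subsection{Theorem~\ref{th:stability}: Stability}

Let $Z=\tilde X-X_0$. Since $X_0$ is feasible, $Z\in\cD$ and $\|\cA(Z)\|_2\le2\delta$. Then \eqref{eq:lower} gives $\|Z\|_\rho\le32\delta$. Expanding $Z=\sum_\ell b_\ell b_\ell^*Z$ and using $\rho_\ell\ge L^{-1/2}$, we get
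\[
\|Z\|_*\ \le\ \sum_\ell\|b_\ell\|_2\|Z^*b_\ell\|_2\ \le\ \sqrt{\beta L}\,\|Z\|_\rho\ \le\ 32\,\mu_{\max}\sqrt K\,\delta .
\]

\subsection{Key lemmas}
\label{sec:key}

The set $\cS=\{Z\in\cD:\|Z\|_\rho=1\}$ is deterministic, compact, and nonempty. We only need to study the single random variable
\[
\Phi(G)=\min_{Z\in\cS}\ \sum_\ell\rho_\ell\left|\Re(b_\ell^*Zc_\ell)\right| .
\]

\begin{lem}[Mean of $\Phi$]
\label{lm:mean}
If \eqref{eq:Lbound} holds, then $\E\Phi(G)\ge1/4$.
\end{lem}

\begin{lem}[Lipschitz constant of $\Phi$]
\label{lm:lip}
For all $G,G'\in\R^{L\times N}$, we have $|\Phi(G)-\Phi(G')|\le\sqrt{2\beta}\,\|G-G'\|_F$.
\end{lem}

By these lemmas and Gaussian concentration (Proposition~\ref{prop:gauss}(c) with $t=1/8$), we have $\Phi(G)\ge1/8$ with probability at least $1-e^{-1/(256\beta)}$. On this event, Cauchy--Schwarz and \eqref{eq:rho3} give
\[
\tfrac18\ \le\ \|\rho\|_2\,\|\cA(Z)\|_2\ \le\ 2\|\cA(Z)\|_2\qquad\text{for all }Z\in\cS .
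\]
By homogeneity, this is \eqref{eq:lower}.

\section{Concentration inequalities}

The only results we quote without proof are three textbook facts about Gaussian variables: (a) and (c) are in \cite[Section 2.5 and Theorem 5.6]{BLM}, and (b) is the Chevet--Gordon bound \cite[Proposition 10.1]{HMT}.

\begin{prop}[Gaussian estimates]
\label{prop:gauss}
Let $G$ be a standard Gaussian $L\times N$ matrix.
\begin{enumerate}
\item[(a)] If $g_1,\ldots,g_n$ are centered real Gaussian variables, not necessarily independent, with variances at most $\sigma^2$, then $\E\max_ig_i\le\sigma\sqrt{2\log n}$.
\item[(b)] For every fixed $R\in\R^{K\times L}$, we have $\E\|RG\|\le\|R\|_F+\sqrt N\,\|R\|$.
\item[(c)] If $\Phi:\R^{L\times N}\to\R$ is $\sigma$-Lipschitz in the Frobenius norm, then for all $t\ge0$,
\[
\P{\Phi(G)\le\E\Phi(G)-t}\le e^{-t^2/(2\sigma^2)} .
\]
\end{enumerate}
\end{prop}

We also use the standard symmetrization and contraction argument \cite[Lemma 6.3 and Theorem 4.12]{LT}. The case we need is short enough to prove here.

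\begin{prop}[Symmetrization and contraction]
\label{prop:contraction}
Let $f_1,\ldots,f_n$ be independent centered Gaussian random linear maps from $\R^{K\times N}$ to $\R$, and let $\cS\subset\R^{K\times N}$ be compact and nonempty. Then
\[
\E\min_{Z\in\cS}\sum_i|f_i(Z)|\ \ge\ \min_{Z\in\cS}\sum_i\E|f_i(Z)|\ -\ 2\E\max_{Z\in\cS}\sum_if_i(Z).
\]
\end{prop}

\begin{proof}
Let $f_i'$ be independent copies of the $f_i$, and let $\varepsilon_i$ be independent random signs. All maxima are over $\cS$. By Jensen's inequality and the symmetry of $|f_i'|-|f_i|$,
\[
\E\max\sum_i\left(\E|f_i|-|f_i|\right)\ \le\ \E\max\sum_i\varepsilon_i\left(|f_i'|-|f_i|\right)\ \le\ 2\E\max\sum_i\varepsilon_i|f_i| .
\]
Any two continuous real functions $u$ and $f$ on $\cS$ satisfy
\begin{align*}
\max(u+|f|)+\max(u-|f|)\ &\le\ \max_{Z,Z'}\left(u(Z)+u(Z')+|f(Z)-f(Z')|\right)\\
&=\ \max(u+f)+\max(u-f).
\end{align*}
Conditioning on everything except $\varepsilon_i$, we may therefore replace $\varepsilon_i|f_i|$ by $\varepsilon_if_i$ without decreasing the expected maximum. We do so for each $i$ in turn. The claim follows because $(\varepsilon_if_i)_i$ has the same law as $(f_i)_i$.
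\end{proof}

\section{Proof of key lemmas}
\label{sec:proofkey}

Both proofs use the deterministic $K\times L$ matrix $R=(FB)^*\operatorname{diag}(\rho)\overline F$. It is real, since frequencies $\ell$ and $-\ell$ contribute conjugate terms. The rows of $\overline FG$ are the $c_\ell^*$, and $\overline F$ is unitary, so
\[
RG=\sum_\ell\rho_\ell\,b_\ell c_\ell^*,\qquad RR^*=\sum_\ell\rho_\ell^2\,b_\ell b_\ell^* .
\]
The second identity, with \eqref{eq:frame}, \eqref{eq:rho2}, and \eqref{eq:rho3}, gives
\begin{equation}
\label{eq:R}
\|R\|_F\le2\sqrt\beta,\qquad \|R\|\le\frac{2\mu_h}{\sqrt L},\qquad \|R^*b_\ell\|_2\le\sqrt{2\beta}\,\rho_\ell .
\end{equation}

\subsection{Proof of Lemma~\ref{lm:mean}}

Let $f_\ell(Z)=\rho_\ell\Re(b_\ell^*Zc_\ell)$. By the description of $c_\ell$ in Section~\ref{sec:results}, this is a centered Gaussian variable with variance at least $\rho_\ell^2\|Z^*b_\ell\|_2^2/2$. Hence, for $Z\in\cS$,
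\[
\sum_\ell\E|f_\ell(Z)|\ \ge\ \frac{\|Z\|_\rho}{\sqrt\pi}\ \ge\ \frac12,\qquad\text{while}\qquad \sum_\ell f_\ell(Z)=\langle RG,Z\rangle .
\]
We have $f_{-\ell}=f_\ell$. Whenever $\ell\not\equiv-\ell$, we merge these two terms into the single term $2f_\ell$. This changes neither $\sum_\ell|f_\ell|$ nor $\sum_\ell f_\ell$, and the resulting terms are independent. Proposition~\ref{prop:contraction} now gives
\begin{equation}
\label{eq:meanPhi}
\E\Phi(G)\ \ge\ \frac12-2\E\max_{Z\in\cS}\langle RG,Z\rangle .
\end{equation}

To bound the maximum, split $Z\in\cS$ as $Z(I-mm^*)+Zmm^*$, and insert \eqref{eq:frame} in the second part. With $\xi_\ell=b_\ell^*RGm/\rho_\ell$, we obtain
\begin{equation}
\label{eq:split}
\langle RG,Z\rangle\ =\ \langle RG,Z(I-mm^*)\rangle+\sum_\ell\overline{\xi_\ell}\,\rho_\ell\,b_\ell^*Zm\ \le\ 2\|RG\|+\max_\ell|\xi_\ell| .
\end{equation}
Here we used \eqref{eq:conerho} for the first term, and $\sum_\ell\rho_\ell|b_\ell^*Zm|\le\|Z\|_\rho=1$ for the second.

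By Proposition~\ref{prop:gauss}(b) and \eqref{eq:R},
\[
\E\|RG\|\ \le\ 2\sqrt\beta+2\mu_h\sqrt{N/L}.
\]
Since $Gm\sim\mathrm{Normal}(0,I)$, the last bound in \eqref{eq:R} shows that the $4L$ variables $\pm\Re\xi_\ell$ and $\pm\Im\xi_\ell$ are centered Gaussians with variance at most $2\beta$. Each $|\xi_\ell|$ is at most $\sqrt2$ times their maximum, so Proposition~\ref{prop:gauss}(a) gives
\[
\E\max_\ell|\xi_\ell|\ \le\ \sqrt{8\beta\log(4L)} .
\]
Under \eqref{eq:Lbound}, each of $\beta$, $\beta\log(4L)$, and $\mu_h^2N/L$ is at most $10^{-4}$. Therefore
\[
\E\max_{Z\in\cS}\langle RG,Z\rangle\ \le\ \frac{4+4+\sqrt8}{100}\ <\ \frac18,
\]
and \eqref{eq:meanPhi} yields $\E\Phi(G)\ge1/4$. \qed

\subsection{Proof of Lemma~\ref{lm:lip}}

Fix $Z\in\cS$. By \eqref{eq:frame} and \eqref{eq:R},
\[
\Big(\sum_\ell\rho_\ell^2\|Z^*b_\ell\|_2^2\Big)^{1/2}
=\|R^*Z\|_F
=\Big\|\sum_\ell R^*b_\ell\,b_\ell^*Z\Big\|_F
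\le\sum_\ell\|R^*b_\ell\|_2\|Z^*b_\ell\|_2
\le\sqrt{2\beta}.
\]
Let $c_\ell'$ be the vectors associated with $G'$, so that $\sum_\ell\|c_\ell-c_\ell'\|_2^2=\|G-G'\|_F^2$. Replacing $G$ by $G'$ changes $\sum_\ell\rho_\ell|\Re(b_\ell^*Zc_\ell)|$ by at most
\[
\sum_\ell\rho_\ell\|Z^*b_\ell\|_2\,\|c_\ell-c_\ell'\|_2\ \le\ \sqrt{2\beta}\,\|G-G'\|_F ,
\]
by Cauchy--Schwarz. This holds for every $Z\in\cS$, so the minimum over $\cS$ changes by no more. \qed

\end{document}
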